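\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{assumptionA}{Assumption A}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\dd}{\,\mathrm d}

\begin{document}
\title[Inverting the Markovian projection: a short proof]{Inverting the Markovian projection in stationarity: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lacker, Shkolnikov and Zhang constructed stationary strong solutions of a two-dimensional McKean--Vlasov equation whose coefficients contain conditional expectations of one component given the other. We give a shorter proof of their theorem under the same assumptions. We treat the conditional expectations as additional unknowns, so that every equation is affine in each unknown. Kakutani's theorem then applies without any uniqueness, ergodicity or positivity theory for the linearized equation. The one estimate needed, a bound on the Fisher information, is proved directly by smoothing in a single variable. We also recover their uniqueness theorem.
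\end{abstract}

\maketitle

\section{Introduction}

We revisit the problem of building an It\^o process with stochastic volatility whose fixed-time laws are those of a prescribed diffusion. By the \emph{Markovian projection} theorem of \textsc{Gy\"ongy} \cite{Gyo86}, these laws are reproduced by a diffusion whose drift and squared volatility are the conditional expectations of the original ones given the current state. Reversing this operation, as one does to calibrate a local stochastic volatility model \cite{GHL12}, leads to the stochastic differential equation (SDE)
\begin{equation}\label{SDE}
\begin{cases}
\dd X_t=b_1(X_t)\,\dfrac{h(Y_t)}{\E[h(Y_t)|X_t]}\dd t+\sigma_1(X_t)\,\dfrac{f(Y_t)}{\sqrt{\E[f^2(Y_t)|X_t]}}\dd W_t,\\[10pt]
\dd Y_t=b_2(Y_t)\dd t+\sigma_2(Y_t)\dd B_t,
\end{cases}
\end{equation}
where $(W,B)$ is a standard two-dimensional Brownian motion. We call a solution \emph{stationary} if the law of $(X_t,Y_t)$ does not depend on $t$, and \emph{strong} if it is adapted to the augmented filtration generated by $(X_0,Y_0)$ and $(W,B)$. Throughout, we work under the hypotheses of \textsc{Lacker}, \textsc{Shkolnikov} and \textsc{Zhang} \cite{LSZ20}.

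\begin{assumptionA}
All six coefficients are Borel functions on $\R$.
\begin{enumerate}
\item[(a)] For some $c,C_1,C_2>0$, both drifts obey $xb_i(x)\le C_1-cx^2$ and $|b_i(x)|\le C_2(1+|x|)$.
\item[(b)] Each of $\sigma_1,\sigma_2,f,h$ takes values in a compact subset of $(0,\infty)$, and $\sigma_1,\sigma_2,f$ have bounded derivatives.
\end{enumerate}
\end{assumptionA}

Put $a_i=\sigma_i^2/2$, and let $m_i(x)$ be the probability density proportional to $a_i(x)^{-1}\exp(\int_0^x b_i/a_i)$. It is positive and locally Lipschitz, and has Gaussian tails. For a probability density $p\in W^{1,1}(\R^2)$ we write $I(p)=\int|\nabla p|^2/p$ for the Fisher information, with the convention $0/0=0$. The following classical fact identifies the target laws.

\begin{lemma}\label{lem:1d}
For $i=1,2$, the SDE $\mathrm dZ_t=b_i(Z_t)\dd t+\sigma_i(Z_t)\dd W_t$ has a stationary solution. It is unique in law, and $Z_t$ has density $m_i$.
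\end{lemma}

Our purpose is to give a short proof of the main theorem of \cite{LSZ20}, which is Theorem 1.3 there.

\begin{theorem}\label{thm:main}
Under Assumption A, the SDE \eqref{SDE} has a stationary weak solution. Every stationary weak solution is strong and has the following properties:
\begin{enumerate}
\item[(i)] $X_t$ has density $m_1$ for all $t\ge0$.
\item[(ii)] $Y_t$ has density $m_2$ for all $t\ge0$.
\item[(iii)] $(X_0,Y_0)$ has a density $p\in W^{1,1}(\R^2)$ with $I(p)<\infty$.
\end{enumerate}
\end{theorem}

The companion result \cite[Theorem 1.4]{LSZ20} follows with little extra work.

\begin{theorem}\label{thm:uniq}
If, in addition, $h=f^2$, then $p(x,y)=m_1(x)m_2(y)$, and the stationary solution of \eqref{SDE} is pathwise unique and unique in law.
\end{theorem}

Other existence results concern variants of \eqref{SDE}. \textsc{Abergel} and \textsc{Tachet} \cite{AT10} solve the forward equation for short times under a smallness condition. \textsc{Jourdain} and \textsc{Zhou} \cite{JZ20} take $Y$ to have finitely many states. \textsc{Djete} \cite{Dje22} and \textsc{Mustapha} \cite{Mus24} treat equations in which the density of $X_t$ enters the volatility in a regularizing way. We know of no proof of Theorem \ref{thm:main} other than the one in \cite{LSZ20}.

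\subsection{Comparison with the original proof}

The argument of \cite{LSZ20} transforms the stationary Fokker--Planck equation, freezes the conditional expectations, and applies Schauder's theorem to the map that sends a density to the solution of the frozen equation. To make this map single-valued, it uses weak uniqueness for planar SDEs with measurable coefficients and Khasminskii's ergodic theory. To make it continuous, it proves a uniform lower bound on the marginals and a continuity lemma for conditional expectations. Compactness comes from a regularity theorem of \textsc{Bogachev}, \textsc{Krylov} and \textsc{R\"ockner} \cite{BKR96}. That theorem requires Lipschitz diffusion coefficients, so it reaches the frozen equation only through approximation and uniqueness.

Two changes remove all of these steps.

First, we never form a conditional expectation as a function of the density. We solve simultaneously for a density $q$ and two bounded functions $u,v$ of $x$, the latter in the weak$^*$ topology. The equations involve only integrals of the form $\int\psi q$, $\int u\psi q$ and $\int v\psi q$ with fixed bounded $\psi$. Hence the convexity and closedness required by Kakutani's theorem are immediate.

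Second, we prove the Fisher information bound directly for every solution of the frozen equation. The rough coefficient depends on $x$ only, so we smooth in $y$ only. With the Cauchy kernel, the resulting commutator is bounded pointwise.

We keep two ideas from \cite{LSZ20}: the transformation in Subsection \ref{sec:transf}, and the passage from (iii) to strong solutions via H\"older continuity and conditioning on $Y$. Testing against the logarithm of a smoothed density is the method of \cite{BKR96}, and relative entropy is a standard route to uniqueness of invariant measures \cite{BKRS15}. Smoothing only in the regular variables is familiar from partial Schauder theory \cite{DK11}. Set-valued fixed points are commonly used to bypass uniqueness, for instance in mean field games \cite{Lac15}. Apart from textbook material, we quote only Propositions \ref{prop:super} and \ref{prop:ver} below. Both concern ordinary SDEs, and both are also used in \cite{LSZ20}.

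\subsection{Outline of the paper}

Section \ref{sec:ingr} recalls these two results, rewrites \eqref{SDE} as a system for $(u,v,q)$, and proves the regularity estimate. Theorem \ref{thm:main} is proved in Section \ref{sec:main}, and Theorem \ref{thm:uniq} in Section \ref{sec:uniq}. We write $z=(x,y)$ and identify measures with their densities when these exist. The letter $C$ denotes positive constants depending only on the six coefficients, and $\rho_n$ is a standard even mollifier on $\R^2$ supported in $\{|z|\le1/n\}$.

\section{Ingredients for the proofs of Theorems \ref{thm:main} and \ref{thm:uniq}}\label{sec:ingr}

\subsection{Two results on ordinary SDEs}

For a second-order operator $\cL$ and a probability measure $\mu$, we write $\cL^*\mu=0$ if $\int\cL\varphi\dd\mu=0$ for all $\varphi\in C_c^\infty$.

\begin{proposition}[cf.\ \cite{Tre16}, Theorem 2.5]\label{prop:super}
Let $\cL$ be the generator of $\mathrm dZ_t=b(Z_t)\dd t+\sigma(Z_t)\dd W_t$ in $\R^d$, with $b,\sigma$ Borel and $\sigma$ bounded and invertible. If $\cL^*\mu=0$ and $b\in L^1(\mu)$, then this SDE has a weak solution with $Z_t\sim\mu$ for all $t\ge0$.
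\end{proposition}

The cited theorem solves the martingale problem on $[0,1]$. As the laws at times $0$ and $1$ agree, copies of that solution can be concatenated.

\begin{proposition}[cf.\ \cite{Ver79}, Theorem 4]\label{prop:ver}
Let $b,\sigma$ be real Borel functions on $[0,\infty)\times\R$. Suppose that on each strip $[0,\infty)\times[-r,r]$ both are bounded, $\inf\sigma>0$, and $\sigma$ is $\frac12$-H\"older in space, uniformly in time. Then pathwise uniqueness holds for $\mathrm dZ_t=b(t,Z_t)\dd t+\sigma(t,Z_t)\dd W_t$.
\end{proposition}

The cited theorem assumes these bounds globally, and the local version follows by stopping. We also use the Yamada--Watanabe theorem \cite[Section 5.3.D]{KS91}: under pathwise uniqueness, every weak solution is strong and its law is determined by the initial law.

\begin{proof}[Proof of Lemma \ref{lem:1d}]
By It\^o's formula, the fixed-time law $\nu$ of a stationary solution satisfies
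\begin{equation}\label{1d}
\int(a_i\varphi''+b_i\varphi')\dd\nu=0\qquad\text{whenever }\varphi'\in C_c^\infty(\R).
\end{equation}
This says that $(a_i\nu)'=b_i\nu$ in the sense of distributions. Hence $a_i\nu$ is a function of locally bounded variation, and then it is locally Lipschitz. Solving the linear ODE shows that \eqref{1d} holds if and only if $\nu=m_i$. Propositions \ref{prop:super} and \ref{prop:ver} now give existence and uniqueness.
\end{proof}

\subsection{The transformed Fokker--Planck equation}\label{sec:transf}

Set $g=f^{-2}$ and $k=hf^{-2}$, and fix $\lambda\in(0,1)$ with $\lambda\le g,k\le1/\lambda$. Let $U$ be the set of Borel functions $\R\to[\lambda,1/\lambda]$. For $u,v\in U$, consider the frozen SDE
\begin{equation}\label{frozen}
\begin{cases}
\dd X_t=b_1(X_t)\,\dfrac{h(Y_t)\,v(X_t)}{u(X_t)}\dd t+\sigma_1(X_t)\,\dfrac{f(Y_t)}{\sqrt{u(X_t)}}\dd W_t,\\[10pt]
\dd Y_t=b_2(Y_t)\dd t+\sigma_2(Y_t)\dd B_t.
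\end{cases}
\end{equation}
Multiplying its generator by $u(x)g(y)$, which amounts to a time change, gives
\[
\cL_{u,v}=a_1(x)\,\partial_{xx}+v(x)k(y)b_1(x)\,\partial_x+u(x)g(y)\big(a_2(y)\,\partial_{yy}+b_2(y)\,\partial_y\big).
\]
We look for $u,v\in U$ and a probability measure $q$ on $\R^2$ such that
\begin{gather}
\cL_{u,v}^*\,q=0,\label{FP}\\
\int\phi(x)u(x)g(y)\dd q=\int\phi(x)\dd q=\int\phi(x)v(x)k(y)\dd q\quad\text{for all bounded Borel }\phi.\label{N}
\end{gather}

\begin{lemma}\label{lem:equiv}
\begin{enumerate}
\item[(a)] A stationary weak solution of \eqref{SDE} solves \eqref{frozen} for some $u,v\in U$, and its fixed-time law is $u(x)g(y)q$, where $(u,v,q)$ satisfies \eqref{FP} and \eqref{N}.
\item[(b)] If $(u,v,q)$ satisfies \eqref{FP} and \eqref{N} and $q$ has a finite first moment, then \eqref{SDE} has a stationary weak solution.
\end{enumerate}
\end{lemma}

\begin{proof}
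Let $u,v\in U$ and $\mu=ugq$. Then \eqref{FP} is the stationary Fokker--Planck equation of \eqref{frozen} for $\mu$. Condition \eqref{N} says that $\mu$, $(f^2/u)\mu$ and $(hv/u)\mu$ have the same first marginal. That is, for $(X,Y)\sim\mu$,
\begin{equation}\label{cond}
u(X)=\E[f^2(Y)|X],\qquad u(X)/v(X)=\E[h(Y)|X].
\end{equation}
Under \eqref{cond}, the SDEs \eqref{SDE} and \eqref{frozen} coincide for processes with fixed-time law $\mu$. For (a), define $u,v$ by \eqref{cond} and apply It\^o's formula. We may take $u,v\in U$ because $f^2$ and $h/f^2$ lie in $[\lambda,1/\lambda]$. For (b), apply Proposition \ref{prop:super} to \eqref{frozen} and $\mu$.
\end{proof}

\subsection{The regularity estimate}

The operator $\cL_{u,v}$ has the form
\begin{equation}\label{L}
\cL=a_1(x)\,\partial_{xx}+\gamma(x,y)\,\partial_{yy}+\beta(x,y)\cdot\nabla,
\end{equation}
with $\gamma=uga_2$ and $\beta=(vkb_1,\,ugb_2)$. Note that $\gamma$ is Lipschitz in $y$, uniformly over $x\in\R$ and $u\in U$.

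\begin{proposition}\label{prop:reg}
Let $\cL$ be any operator of the form \eqref{L} with Borel coefficients. Suppose that $a_1$ and $\gamma$ are bounded and at least $\alpha>0$, and that $a_1$ and all the functions $\gamma(x,\cdot)$ are $\ell$-Lipschitz. If $\cL^*q=0$ and $\beta\in L^2(q)$, then $q$ has a density in $W^{1,1}(\R^2)$, and
\[
I(q)\le M:=\frac1{\alpha^2}\int(|\beta|+3\ell)^2\dd q.
\]
\end{proposition}

\begin{proof}
By cutting off, $\int\cL\varphi\dd q=0$ for all smooth $\varphi$ that are bounded together with their first two derivatives. Take $\varphi=\varphi(x)$ with $\varphi'\in C_c^\infty(\R)$. This shows that, for the first marginal $\nu$ of $q$, the distribution $(a_1\nu)'$ is a finite measure. Hence $\nu$ has a bounded density, and we can write $q=q(x,\mathrm dy)\dd x$ with $\sup_xq(x,\R)<\infty$ and with $\int|\beta|^2q(x,\mathrm dy)<\infty$ for every $x$.

\emph{Step 1: smoothing in $y$.} For $\varepsilon>0$, let $\kappa(y)=\varepsilon/(\pi(\varepsilon^2+y^2))$. This kernel and its derivatives are bounded and integrable, and
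\begin{equation}\label{cauchy}
|y\kappa'(y)|\le2\kappa(y).
\end{equation}
Define
\[
[\psi](x,y)=\int\kappa(y-s)\,\psi(x,s)\,q(x,\mathrm ds),\qquad Q=[1],\qquad J_2=\partial_y[\gamma]-[\beta_2],\qquad R=\partial_yJ_2.
\]
Then $Q$ is a bounded probability density, smooth in $y$. The function $R$ is integrable on $\R^2$ and on every horizontal and vertical line, and $J_2\to0$ as $|y|\to\infty$.

Fix $y$ and use the test function $(x,s)\mapsto\varphi(x)\kappa(y-s)$, where $\varphi'\in C_c^\infty(\R)$. We get
\[
\int\big(a_1Q\,\varphi''+[\beta_1]\,\varphi'+R\,\varphi\big)\dd x=0.
\]
The choice $\varphi=1$ shows that $J_1(x,y):=-\int_{-\infty}^xR(r,y)\dd r$ tends to $0$ as $|x|\to\infty$. Therefore $\int R\varphi\dd x=\int J_1\varphi'\dd x$. The last display now says that $Q(\cdot,y)\in W^{1,1}_{\rm loc}(\R)$, with $\partial_x(a_1Q)=J_1+[\beta_1]$. In summary,
\[
J_1=a_1\partial_xQ-E_1,\qquad J_2=\gamma\,\partial_yQ-E_2,\qquad-\partial_xJ_1=R=\partial_yJ_2,
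\]
where
\[
E_1=[\beta_1]-a_1'Q,\qquad E_2=[\beta_2]-\int\kappa'(y-s)\big(\gamma(x,s)-\gamma(x,y)\big)\,q(x,\mathrm ds).
\]
By \eqref{cauchy}, the last integral is at most $2\ell Q$ in absolute value. Thus $|E|\le[\,|\beta|+3\ell\,]$, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{E}
|E|^2\le Q\,\big[(|\beta|+3\ell)^2\big].
\end{equation}

\emph{Step 2: testing with the logarithm.} For $\eta>0$, the function $\Lambda=\log(Q+\eta)$ is bounded. By Young's inequality,
\[
J_1\,\partial_x\Lambda\ge\frac{\alpha\,(\partial_xQ)^2-\alpha^{-1}E_1^2}{2(Q+\eta)},\qquad
J_2\,\partial_y\Lambda\ge\frac{\alpha\,(\partial_yQ)^2-\alpha^{-1}E_2^2}{2(Q+\eta)}.
\]
Integrate the first inequality over a horizontal segment and the second over a vertical one, and integrate by parts. The boundary terms vanish as the segments grow to lines, so
\begin{align*}
\frac\alpha2\int\frac{(\partial_xQ)^2}{Q+\eta}\dd x&\le\frac1{2\alpha}\int\frac{E_1^2}{Q+\eta}\dd x+\int R\Lambda\dd x,\\
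\frac\alpha2\int\frac{(\partial_yQ)^2}{Q+\eta}\dd y&\le\frac1{2\alpha}\int\frac{E_2^2}{Q+\eta}\dd y-\int R\Lambda\dd y.
\end{align*}
Integrate each in the remaining variable and add. The terms with $R\Lambda\in L^1(\R^2)$ cancel, and \eqref{E} yields $\int|\nabla Q|^2/(Q+\eta)\le M$.

\emph{Step 3: removing the smoothing.} For $\xi\in C_c^\infty(\R^2;\R^2)$, Step 2 implies $(\int Q\operatorname{div}\xi)^2\le M\int|\xi|^2(Q+\eta)$. As $\eta,\varepsilon\to0$, this becomes
\[
\Big(\int\operatorname{div}\xi\dd q\Big)^2\le M\int|\xi|^2\dd q.
\]
By the Riesz representation theorem, $\nabla q=wq$ as distributions, for a vector field $w$ with $\int|w|^2\dd q\le M$. A finite measure whose gradient is a finite measure has a density. Hence $q\in W^{1,1}(\R^2)$ and $I(q)\le M$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\subsection{A compact set of solutions}

\begin{lemma}\label{lem:K}
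There is a compact convex set $K\subset L^1(\R^2)$ of probability densities with finite second moments such that, for all $u,v\in U$, some $q\in K$ satisfies \eqref{FP}.
\end{lemma}

\begin{proof}
Write $\cL_{u,v}$ in the form \eqref{L}, and define $\cL_n$ by replacing $\gamma,\beta$ with $\rho_n*\gamma$, $\rho_n*\beta$. Assumption A gives $|\beta|\le C(1+|z|)$ and $z\cdot\beta\le C-|z|^2/C$, and these bounds survive mollification with a larger $C$. So $\cL_n|z|^2\le C_0-|z|^2/C_0$ for a constant $C_0$ independent of $n,u,v$.

We use Krylov--Bogolyubov averaging. The SDE with generator $\cL_n$ has locally Lipschitz coefficients of linear growth. Let $Z$ be its solution started at $0$, and let $\nu_T$ be the average of the laws of $Z_t$ over $t\in[0,T]$. By It\^o's formula,
\[
\int|z|^2\dd\nu_T\le C_0^2,\qquad\Big|\int\cL_n\varphi\dd\nu_T\Big|\le\frac{2\|\varphi\|_\infty}T\quad\text{for }\varphi\in C_c^\infty(\R^2).
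\]
Since $\cL_n\varphi$ is bounded and continuous, any weak limit point $q_n$ of $\nu_T$ as $T\to\infty$ satisfies $\cL_n^*q_n=0$ and $\int|z|^2\dd q_n\le C_0^2$. Proposition \ref{prop:reg} gives $\|\nabla q_n\|_{L^1}\le I(q_n)^{1/2}\le N$, with $N$ independent of $n,u,v$. Thus $q_n$ belongs to the set $K$ of probability densities $q$ with
\[
\int|z|^2q\le C_0^2,\qquad\|q(\cdot+\zeta)-q\|_{L^1}\le N|\zeta|\quad\text{for all }\zeta\in\R^2.
\]
This set is closed and convex, and it is compact by the Kolmogorov--Riesz criterion. Along a subsequence, $q_n\to q\in K$ in $L^1$. As $\cL_n\varphi\to\cL_{u,v}\varphi$ boundedly and almost everywhere, $q$ satisfies \eqref{FP}.
\end{proof}

\subsection{Main line of the argument}

We use the Kakutani--Fan--Glicksberg theorem \cite{Fan52,Gli52}. It states that a set-valued map from a non-empty compact convex subset of a locally convex Hausdorff space into itself has a fixed point, provided its graph is closed and its values are non-empty and convex.

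\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Existence.} For $q\in K$, conditions \eqref{FP} and \eqref{N} are insensitive to changes of $u,v$ on Lebesgue null sets. We may therefore view $U$ as a subset of $L^\infty(\R)$ with the weak$^*$ topology, in which it is compact, convex and metrizable. On $U\times U\times K$, define
\[
\Phi(u,v,q)=\big\{(\bar u,\bar v,\bar q)\in U\times U\times K:\ (\bar u,\bar v,q)\text{ satisfies \eqref{N} and }(u,v,\bar q)\text{ satisfies \eqref{FP}}\big\}.
\]
This set is convex, being defined by affine equations. It is also non-empty. Indeed, take $\bar q$ from Lemma \ref{lem:K}, and
\[
\bar u(x)=\frac{\int q(x,y)\dd y}{\int g(y)q(x,y)\dd y},\qquad\bar v(x)=\frac{\int q(x,y)\dd y}{\int k(y)q(x,y)\dd y},
\]
with the value $1$ wherever these ratios are undefined.

To see that the graph is closed, let $u_n\to u$ in $U$ and $q_n\to q$ in $K$. For bounded Borel $\psi$ on $\R^2$,
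\[
\Big|\int u_n\psi q_n-\int u\psi q\Big|\le\frac{\|\psi\|_\infty}\lambda\|q_n-q\|_{L^1}+\Big|\int(u_n-u)(x)\Big(\int\psi q\dd y\Big)\dd x\Big|\longrightarrow0.
\]
Every term in \eqref{FP} and \eqref{N} is an integral of this kind, with $u$, $v$ or $1$ as the first factor. So $\Phi$ has a fixed point. It satisfies \eqref{FP} and \eqref{N}, and Lemma \ref{lem:equiv}(b) provides a stationary weak solution.

\smallskip
For the rest of the proof, let $(X,Y)$ be an arbitrary stationary weak solution, and take $u,v,q$ from Lemma \ref{lem:equiv}(a).

\smallskip
\emph{Claims} (i) \emph{and} (ii). Apply It\^o's formula to $\varphi(X_t)$ and take expectations, conditioning the integrand on the current value of $X$. The two quotients in \eqref{SDE} then disappear, so the law of $X_t$ satisfies \eqref{1d} with $i=1$ and equals $m_1$. Claim (ii) is part of Lemma \ref{lem:1d}.

\smallskip
\emph{Claim} (iii). By (i) and (ii), the law $p=ugq$ has finite second moments, and hence so does $q$. Proposition \ref{prop:reg} gives $q\in W^{1,1}(\R^2)$ and $I(q)<\infty$. By \eqref{N},
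\[
m_1=\int q\dd y,\qquad u=\frac{m_1}r\ \text{ a.e.},\qquad\text{where }r=\int gq\dd y\ge\lambda m_1.
\]
Both $m_1$ and $r$ lie in $W^{1,1}(\R)$, and $m_1$ is continuous and positive. Thus $u$ has a locally absolutely continuous version, which we use from now on. This does not affect \eqref{frozen}, since $X_t$ has a density. The quotient rule and the Cauchy--Schwarz inequality give
\begin{equation}\label{uprime}
\int(u')^2m_1\dd x\le C\int\frac1{m_1}\Big(\int|\partial_xq|\dd y\Big)^2\dd x\le C\,I(q).
\end{equation}
Since $p\ge\lambda^2q$ and $|\nabla p|\le C\big(|\nabla q|+(1+|u'|)q\big)$, we conclude that $p\in W^{1,1}(\R^2)$ and $I(p)<\infty$.

\smallskip
\emph{The solution is strong.} By Yamada--Watanabe, it suffices to prove pathwise uniqueness for \eqref{frozen} with the present $u,v$. By \eqref{uprime}, $u'\in L^2_{\rm loc}(\R)$, so $u$ is locally $\frac12$-H\"older.

Let $(X,Y)$ and $(\bar X,\bar Y)$ solve \eqref{frozen} with the same filtration $(\F_t)$, noise and initial value. By Proposition \ref{prop:ver}, $Y=\bar Y$, and this process is a measurable function of $(Y_0,B)$. The increments of $W$ after time $t$ are independent of $\F_t\vee\sigma(B)$. So $W$ is a Brownian motion in this larger filtration, for which $(X_0,Y)$ is known at time $0$. Consequently, conditionally on $(X_0,Y)=(x_0,(y_t)_{t\ge0})$, almost surely $W$ is still a Brownian motion, and both $X$ and $\bar X$ solve
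\[
\mathrm dZ_t=b_1(Z_t)\,\frac{h(y_t)\,v(Z_t)}{u(Z_t)}\dd t+\sigma_1(Z_t)\,\frac{f(y_t)}{\sqrt{u(Z_t)}}\dd W_t,\qquad Z_0=x_0.
\]
Proposition \ref{prop:ver} applies to this equation and gives $X=\bar X$.
\end{proof}

\section{Proof of Theorem \ref{thm:uniq} and further discussion}\label{sec:uniq}

\begin{proof}[Proof of Theorem \ref{thm:uniq}]
Take any stationary weak solution, with $u,v,q$ as above. Since $k=1$, condition \eqref{N} lets us take $v=1$. Set
\[
\omega(x,y)=m_1(x)f^2(y)m_2(y),\qquad A=\operatorname{diag}(a_1,\,uga_2),\qquad J=A\,(\nabla q-q\nabla\log\omega).
\]
Because $(a_im_i)'=b_im_i$, we have $|\nabla\log\omega|\le C(1+|z|)$ and
\[
J=\big(\partial_x(a_1q)-b_1q,\ \partial_y(uga_2q)-ugb_2q\big).
\]
Thus \eqref{FP} says that $\operatorname{div}J=0$. Moreover $F:=(|J|^2+|\nabla q|^2)/q$ is integrable, and hence so is $(1+|z|)|J|$. By mollifying and cutting off, $\int J\cdot\nabla\varphi=0$ for every locally Lipschitz $\varphi$ whose gradient grows at most linearly.

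With $q_n=\rho_n*q$, choose $\varphi=\rho_n*\log(q_n+1/n)-\log\omega$ to obtain
\[
\int\frac{(\rho_n*J)\cdot\nabla q_n}{q_n+1/n}=\int J\cdot\nabla\log\omega.
\]
By the Cauchy--Schwarz inequality, the integrand on the left is bounded in absolute value by $\rho_n*F$, which tends to $F$ in $L^1$ and a.e. The integrand therefore tends to $J\cdot\nabla q/q$ a.e.\ (also on $\{q=0\}$, where $F=0$) and in $L^1$. It follows that
\[
0=\int\frac{J\cdot(\nabla q-q\nabla\log\omega)}q=\int\frac{J\cdot A^{-1}J}q.
\]
Hence $J=0$, which means that $q/\omega$ is constant. So $p=ugq$ is a constant multiple of $u(x)m_1(x)m_2(y)$. By Theorem \ref{thm:main}(i), $p=m_1m_2$, and then $u=\int f^2m_2$ by \eqref{cond}.

All stationary solutions therefore solve one and the same SDE \eqref{frozen}, with the same initial law. Pathwise uniqueness for that SDE was proved in Section \ref{sec:main}, and it implies uniqueness in law.
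\end{proof}

When $h$ is not a multiple of $f^2$, the drift $vkb_1$ depends on $y$ and $\omega$ need not solve \eqref{FP}. The question of uniqueness in that case, raised in \cite{LSZ20}, is not addressed here.

\end{document}
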